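# Rounding of the phase transition in the $N$-color Ashkin-Teller model by correlated disorder of arbitrary strength

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the $N$-color Ashkin-Teller model with Gaussian bond disorder whose correlations decay as $r^{-a}$, $a<2$. A one-loop calculation has indicated that in two dimensions such disorder removes the first-order transition. Working on the lattice, we prove that the quenched free energy is smooth of Hölder order $2/a$. This holds for any $N$, any four-spin coupling, any disorder strength and any dimension $d\geqslant2$. Hence there is no latent heat, $\alpha\leqslant 2-2/a$, and the heat capacity is finite and continuous for $a<1$. For the 2D ferromagnet we also prove that the transition occurs at a finite temperature, and that the finite-size correlation length diverges with $\nu\geqslant2/a$. Finally, we extend the renormalization group flow to two loops. At the long-range fixed point the four-spin coupling has the eigenvalue $-\delta+\frac34\delta^2$ for all $N$, where $\delta=2-a$.

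**Key words:** phase transitions, correlated disorder, Ashkin-Teller model, rigorous bounds, renormalization group

## 1. Introduction

Coupled two-dimensional (2D) Ising models are a convenient setting for studying how fluctuations and impurities decide the order of a phase transition. The standard example is the $N$-color Ashkin-Teller model [1, 2],

$$
H=-\sum_{\langle x,y\rangle}\Big(J\sum_{i=1}^N\sigma^i_x\sigma^i_y+J_4\sum_{i<j}\sigma^i_x\sigma^i_y\sigma^j_x\sigma^j_y\Big),\qquad \sigma^i_x=\pm1 .\tag{1.1}
$$

For $N=2$ its exponents vary continuously with $J_4$. For $N>2$ and $J_4>0$ the transition is of first order [2].

Quenched disorder competes with the interface tension between coexisting phases [3]. For uncorrelated disorder, Aizenman and Wehr [4] proved that the latent heat vanishes in two dimensions. This rounding is very weak. The bound of [5] on the influence of the boundary is a power of $1/\ln\ln L$, and in the Potts model the rounding length is exponentially large at weak disorder [6]. The resulting critical behavior of model (1.1) has been studied by renormalization group (RG) [7] and scattering [8] methods.

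Long-range (LR) correlated disorder, with covariance decaying as $r^{-a}$, has a stronger effect [9]. Weinrib and Halperin [10] predicted a new fixed point (FP) with $\nu=2/a$, a relation expected to hold to all orders [11]. For the 2D Ising and Potts models this FP is known to two loops [12, 13]. Simulations of the Potts model with non-Gaussian correlated bonds suggest that it gives way to an infinite-disorder FP at small $a$ [14].

Dudka and Fedorenko [15] treated model (1.1) to one loop in $\delta=2-a$. They concluded that LR disorder makes the transition continuous and places it in the universality class of the LR disordered Ising model. This calculation requires $\delta$ and all the couplings to be small. It does not cover very weak disorder either, since for $N>2$ the four-spin coupling then leaves the perturbative region before the disorder can reverse its flow.

In the present paper we establish the rounding without perturbation theory, and in a quantitative form. In two dimensions the mere absence of latent heat is in line with [4]. What is new is the power law, the higher smoothness at small $a$, and the validity in $d\geqslant3$. As in [16, 17], we regard a change of temperature as a change of the disorder distribution. We combine this with a sum over scales, modeled on Bernstein's inverse theorem of approximation theory. Our bound on $\nu$ is the counterpart for spin systems of the one proved for Gaussian percolation in [18].

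Section 2 defines the models and states the results. Sections 3 and 4 contain the proofs for the free energy and for the correlation length. Section 5 derives the two-loop flow, and section 6 concludes. The Gaussian estimates are collected in the Appendix.

## 2. Models and main results

We consider the lattice $\mathbb Z^d$, $d\geqslant2$, with the Hamiltonian

$$
-\frac HT=\sum_{\langle x,y\rangle}\Big[K(t+h_x)\sum_{i}\sigma^i_x\sigma^i_y+K_4(t+h_x)\sum_{i<j}\sigma^i_x\sigma^i_y\sigma^j_x\sigma^j_y\Big].\tag{2.1}
$$

Here $x$ is the end of the bond with the smaller coordinate, $t$ is the control parameter, and $h_x$ is the quenched disorder, common to all colors. The functions $K$ and $K_4$ are arbitrary. Two choices are of particular interest.

- **Model A:** $K(s)=J\mathrm e^s$, $K_4(s)=J_4\mathrm e^s$ and $t=-\ln T$. This is model (1.1) with the energy of each bond multiplied by the random factor $\mathrm e^{h_x}$.
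- **Model B:** $K(s)=s$ and $K_4$ constant. This is the lattice form of the random mass model of [15], with $t$ in the role of the uniform mass.

The contribution of one bond to (2.1) is at most $U=N|K|+\frac12N(N-1)|K_4|$ in absolute value. We let $t$ range over an interval on which

$$
W^2=\sup_t\overline{U(t+h_x)^2}<\infty ,
$$

where the bar denotes the disorder average. In models A and B any bounded interval will do.

The field $h$ is stationary and Gaussian, with zero mean and finite variance. We assume that its spectral density in the Brillouin zone satisfies

$$
\bar g(k)\geqslant v|k|^{a-d},\qquad v>0,\quad 0<a<2 .\tag{2.2}
$$

In section 4 we also assume $\bar g(k)\leqslant v'|k|^{a-d}$. The correlator $u_0+v_0k^{a-d}$ of [15] meets both conditions.

Let $Z_L$ be the partition function of a cube of side $L$ with free boundaries, and let

$$
f(t)=\lim_{L\to\infty}L^{-d}\,\overline{\ln Z_L}
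$$

be the reduced free energy. We write $\Delta_\tau f(t)=f(t+\tau)-f(t)$. Our results are the following.

(i) ***Free energy.*** For every integer $p<2/a$, the function $f$ has $p$ continuous derivatives. For every integer $p>2/a$,

$$
\big|\Delta_\tau^p f(t)\big|\leqslant C\,W\Big(\frac{\tau^2}{v}\Big)^{1/a},\tag{2.3}
$$

where $C$ depends only on $a$, $d$ and $p$. No condition is placed on $N$, on the signs of the couplings, or on the size of $v$.

(ii) ***Correlation length.*** Consider model A in $d=2$ with $J>(N-1)|J_4|$. Spontaneous magnetization first appears at a finite $t_{\rm c}$. The finite-size correlation length defined in section 4 obeys

$$
\xi(t)\geqslant c\,\Big[\frac{v}{(t-t_{\rm c})^2}\Big]^{1/a},\tag{2.4}
$$

where $c>0$ depends only on $a$ and $v'/v$.

(iii) ***Stability of the LR FP.*** In $d=2$ the stability exponents of the LR FP do not depend on $N$, to all orders in $\delta$. The exponent associated with $J_4$ is

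$$
\omega_\lambda=-\delta+\tfrac34\delta^2+O(\delta^3).\tag{2.5}
$$

Statements (i) and (ii) are rigorous. Statement (iii) is a result of perturbative RG.

## 3. Smoothness of the free energy

We first bound the temperature dependence of any quantity that involves only a cube $\Lambda$ of side $L$. Let $\mathcal G$ be the covariance matrix of $h$ in $\Lambda$, which is positive definite by (2.2). Let $\mathbf 1$ be the vector of ones, and put

$$
X=\mathbf 1^{\mathsf T}\mathcal G^{-1}h,\qquad \kappa=\overline{X^2}=\mathbf 1^{\mathsf T}\mathcal G^{-1}\mathbf 1 .
$$

The quantity $\kappa$ measures the cost of shifting the disorder uniformly in $\Lambda$. For uncorrelated disorder it is proportional to the volume. In the Appendix we show that (2.2) gives

$$
\kappa\leqslant CL^a/v .\tag{3.1}
$$

Let $R$ be a square-integrable function of the variables $t+h_x$, $x\in\Lambda$. Shifting the Gaussian integration variables, we obtain

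$$
\overline{R(t+\tau+h)}=\overline{R(t+h)\,\mathrm e^{\tau X-\tau^2\kappa/2}} .\tag{3.2}
$$

The exponential equals $\sum_p\tau^p\kappa^{p/2}\,\mathrm{He}_p(X/\sqrt\kappa)/p!$, where the Hermite polynomial $\mathrm{He}_p$ has mean square $p!$. The series converges in mean square. Therefore $\overline R$ is analytic in $t$, and the Cauchy-Schwarz inequality yields

$$
\Big|\frac{\mathrm d^p\overline R}{\mathrm dt^p}\Big|\leqslant\sqrt{p!}\;\kappa^{p/2}\,\big(\overline{R^2}\big)^{1/2}.\tag{3.3}
$$

Applied to the free energy of the cube itself, (3.3) is useless as $L\to\infty$. We apply it instead to the change of the free energy between successive scales. Take $L=2^j$, divide the cube into $2^d$ cubes of side $L/2$, and define

$$
R_j=L^{-d}\Big(\ln Z_L-\sum_{l=1}^{2^d}\ln Z^{(l)}_{L/2}\Big),\qquad r_j(t)=\overline{R_j}.\tag{3.4}
$$

The two terms differ by the $dL^{d-1}$ bonds that join different subcubes. Removing one bond changes $\ln Z$ by at most $U(t+h_x)$. By the triangle inequality,

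$$
\big(\overline{R_j^2}\big)^{1/2}\leqslant dW\,2^{-j}.\tag{3.5}
$$

By stationarity, $r_j$ is the difference between the averaged free energy densities at sizes $2^j$ and $2^{j-1}$. Since $Z_1=2^N$, we have the convergent representation

$$
f(t)=N\ln2+\sum_{j\geqslant1}r_j(t).\tag{3.6}
$$

Other boundary conditions give the same limit, because they change $\ln Z_L$ only by a surface term. Combining (3.1), (3.3) and (3.5), we find for every $p\geqslant0$

$$
\big|r_j^{(p)}(t)\big|\leqslant C\,W\,v^{-p/2}\,2^{\,j(pa/2-1)} .\tag{3.7}
$$

If $p<2/a$, the series (3.6) differentiated $p$ times converges uniformly. This proves the first part of (i).

If $p>2/a$, we split the series at the length $L_\tau=(v/\tau^2)^{1/a}$. For $2^j>L_\tau$ we use $|\Delta^p_\tau r_j|\leqslant2^p\sup|r_j|$. For $2^j\leqslant L_\tau$ we use $|\Delta_\tau^pr_j|\leqslant|\tau|^p\sup|r_j^{(p)}|$. This gives

$$
|\Delta_\tau^pf|\leqslant CW\Big[\sum_{2^j>L_\tau}2^{-j}+L_\tau^{-pa/2}\sum_{2^j\leqslant L_\tau}2^{\,j(pa/2-1)}\Big].\tag{3.8}
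$$

Both sums are geometric, and each of the two terms is at most a constant times $1/L_\tau$. This is (2.3), and the proof of (i) is complete.

We now draw its physical consequences.

(a) ***Latent heat.*** Since $2/a>1$, the derivative $f'$ is continuous. In model A it is the internal energy up to the factor $-1/T$, so there is no latent heat at any temperature. Splitting the series for $f'$ at $L_\tau$, with $p=1$ and $p=2$ in (3.7), we obtain for $\tau>0$

$$
|f'(t+\tau)-f'(t)|\leqslant CW\times
\begin{cases}
v^{-1/a}\,\tau^{2/a-1}, & 1<a<2,\\[2pt]
(\tau/v)\ln(2+v/\tau^2), & a=1,\\[2pt]
\tau/v, & a<1 .
\end{cases}\tag{3.9}
$$

For $1<a<2$, any fixed energy jump of the pure system must therefore be spread over an interval at least of order $v^{1/(2-a)}$. This is the scale suggested by the Imry-Ma argument [3, 9].

(b) ***Heat capacity.*** A singular term $|t-t_{\rm c}|^{2-\alpha}$ in $f$ produces finite differences of order $\tau^{2-\alpha}$ near $t_{\rm c}$. Equation (2.3) then requires

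$$
\alpha\leqslant2-\frac2a .\tag{3.10}
$$

For $a<1$ the heat capacity is finite and continuous at all temperatures, and for $a<2/p$ so are its first $p-2$ derivatives. The value $\alpha=2-a$ quoted in [15] violates (3.10) when $a<\sqrt2$. The hyperscaling relation used there actually gives $\alpha=2-4/a$ for $\nu=2/a$, which satisfies (3.10).

(c) ***Boundary conditions.*** Let $1<a<2$ and $L=2^j$. For a boundary condition $b$, the function $F^b=L^{-d}\ln Z_L^b$ is convex in $\beta$, where $\beta=\mathrm e^t$ in model A and $\beta=t$ in model B. It differs from the free-boundary value $F$ by at most a random quantity that does not depend on $b$ and has mean at most $2dW/L$. By (3.5) and (3.6), we also have $|\overline F-f|\leqslant dW/L$.

The derivative of a convex function lies between its backward and forward difference quotients. Using this with step $\tau$ in $\beta$, and then (3.9), we get

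$$
\overline{\max_{b,b'}\big|\partial_\beta F^b-\partial_\beta F^{b'}\big|}\leqslant \mathrm{const}\,\frac{\tau^{2/a}+L^{-1}}{\tau}.
$$

The choice $\tau=L^{-a/2}$ gives

$$
\overline{\max_{b,b'}\big|\partial_\beta F^b-\partial_\beta F^{b'}\big|}\leqslant\mathrm{const}\cdot L^{-(1-a/2)}.\tag{3.11}
$$

Thus the influence of the boundary on the energy density decays as a power, even if $b$ is chosen separately for each sample. For $a\leqslant1$, condition (2.2) also holds with any exponent in $(1,2)$, and (3.11) applies with that exponent.

The proof of (i) used only (3.1) and the fact that a cut costs a surface term. It therefore applies to other finite-range classical or quantum models in which the disorder enters through $t+h_x$, and also to their ground state energies. For quantum models, $U$ is the operator norm of a local term. On-site terms add to (3.6) a term $j=0$ that obeys (3.7). In this generality the exponent in (2.3) is optimal for $1<a<2$: the Appendix gives an example that attains the bound up to a logarithm.

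## 4. The transition and the correlation length in two dimensions

Since $h$ is unbounded and strongly correlated, one might suspect that the transition is smeared out altogether. We now exclude this and prove (ii).

At fixed spins of colors $j>1$, the first color is an Ising ferromagnet with the couplings

$$
K_{xy}=\mathrm e^{t+h_x}\Big(J+J_4\sum_{j>1}\sigma^j_x\sigma^j_y\Big).
$$

These lie between $J_-\mathrm e^{t+h_x}$ and $J_+\mathrm e^{t+h_x}$, where $J_\pm=J\pm(N-1)|J_4|>0$. Following [19], we declare a bond with $\sigma^1_x=\sigma^1_y$ open with probability $1-\mathrm e^{-2K_{xy}}$. All other bonds are closed.

With all boundary spins equal to $+1$, the average $\langle\sigma_0^1\rangle$ is the probability that an open path joins the origin to the boundary. Let $\mathcal M(t)$ be the upper limit of $\overline{\langle\sigma^1_0\rangle}$ in growing squares, and put $t_{\rm c}=\inf\{t:\mathcal M(t)>0\}$.

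Let $B_L(x)=x+[-L,L]^2$. Consider the thermal probability, in the system $B_{2L}(x)$, that an open path joins $B_L(x)$ to the perimeter of $B_{2L}(x)$. Let $Q_L(x)$ be its maximum over all configurations of the outside spins, and let $P_L(t)=\overline{Q_L(x)}$. Conditioning on the spins outside $B_{2L}(0)$ shows that

$$
\mathcal M(t)\leqslant P_L(t)\quad\text{for every }L.\tag{4.1}
$$

***Recursion in scale.*** Cover the perimeter of $B_{20L}(0)$ by 80 squares $B_L(x)$, and the perimeter of $B_{30L}(0)$ by 120 squares $B_L(y)$, all centered on these perimeters. A path that crosses the annulus at scale $20L$ must cross the annuli at scale $L$ around some $x$ and around some $y$.

The squares $B_{2L}(x)$ and $B_{2L}(y)$ do not interact once the spins outside them are fixed. Therefore

$$
Q_{20L}(0)\leqslant\sum_{x,y}Q_L(x)\,Q_L(y).\tag{4.2}
$$

The two factors depend on the disorder in $B_{3L}(x)$ and $B_{3L}(y)$, which are at least $4L$ apart. In the Appendix we show that there is an $\eta>0$, depending only on $a$ and $v'/v$, for which $\overline{Q_L(x)Q_L(y)}\leqslant P_L^{1+\eta}$. Hence

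$$
P_{20L}\leqslant10^4P_L^{1+\eta}.\tag{4.3}
$$

Define $\epsilon$ by $10^4\epsilon^\eta=1/2$. If $P_L\leqslant\epsilon$ for a single $L$, iteration of (4.3) gives

$$
P_{20^nL}\leqslant\epsilon\,2^{-(1+\eta)^{n-1}}\quad(n\geqslant1),\qquad\sum_{n\geqslant0}P_{20^nL}\leqslant2P_L .\tag{4.4}
$$

In particular, $\mathcal M=0$ by (4.1).

In the spirit of [16], we define $\xi(t)$ as the smallest $L$ for which $P_L(t)\leqslant\epsilon/2$, and set $\xi=\infty$ if there is no such $L$. By (4.4), beyond this length the averaged spin correlations decay at least as a stretched exponential in $r/\xi$.

***Existence of the transition.*** As $t\to-\infty$, the probability that a given bond is open tends to zero. Thus $P_1\to0$, and $t_{\rm c}>-\infty$.

For large $t$ we use the standard comparison inequality. Given the other colors and the states of all other bonds, a bond is open with probability at least $\tanh K_{xy}$. At fixed $h$, the open bonds therefore dominate independent percolation with probabilities $\tanh(J_-\mathrm e^{t+h_x})$.

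Let $P_L^*$ be the averaged probability that a path of closed bonds of this percolation, drawn on the dual lattice, crosses an annulus at scale $L$. The derivation of (4.3) applies to $P_L^*$ without change, and $P_1^*\to0$ as $t\to\infty$.

A closed dual circuit around the origin whose farthest point is at a distance between $5\cdot20^n$ and $5\cdot20^{n+1}$ crosses one of a bounded number of annuli at scale $20^n$. By (4.4), the total probability of such circuits is at most a constant times $P_1^*$. The finitely many smaller circuits also have vanishing probability. Hence $\mathcal M\to1$ as $t\to\infty$, and $t_{\rm c}<\infty$.

***Divergence of $\xi$.*** Since $0\leqslant Q_L\leqslant1$, equations (3.1) and (3.3) give

$$
\Big|\frac{\mathrm dP_L}{\mathrm dt}\Big|\leqslant C\,\frac{L^{a/2}}{\sqrt v}.\tag{4.5}
$$

Suppose that $P_L(t_{\rm c})<\epsilon$ for some $L$. By continuity the same holds in a neighborhood of $t_{\rm c}$. Then $\mathcal M=0$ throughout that neighborhood, which contradicts the definition of $t_{\rm c}$.

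Thus $P_L(t_{\rm c})\geqslant\epsilon$ at every scale. Whenever $\xi(t)$ is finite, (4.5) at $L=\xi(t)$ gives

$$
\epsilon/2\leqslant C\,\xi^{a/2}\,|t-t_{\rm c}|/\sqrt v ,
$$

which is (2.4). In terms of the exponent of this length, $\nu\geqslant2/a$ for all $N$ and all $0<a<2$.

## 5. Two-loop RG flow and the critical behavior

We now turn to the universality class in $d=2$ at small $\delta$. Introducing $n$ replicas gives $M=Nn$ Ising models, with $M\to0$. Their energy operators are normalized by $\langle\varepsilon_i(r)\varepsilon_i(0)\rangle=r^{-2}$. As in [13], we keep the disorder as a field, with $\overline{h(r)h(0)}=r^{-a}$. The action is

$$
S=\sum_{i=1}^MS_i^{\rm Ising}-\frac1{2\pi}\int\mathrm d^2r\,\Big[\sum_{i<j}g_{ij}\varepsilon_i\varepsilon_j+(m+yh)\sum_i\varepsilon_i\Big].\tag{5.1}
$$

We count $g_{ij}$ and $y$ as quantities of order $\delta$. The two-loop flow can be obtained without computing new integrals.

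First set $y=0$. The product $\varepsilon_i\times\varepsilon_i$ contains only the identity family, so no other marginal operators are generated. The duality of each copy reverses $\varepsilon_i$. Hence every monomial in $\beta_{ij}=\mathrm dg_{ij}/\mathrm d\ln L$ is a connected graph in which only the vertices $i$ and $j$ have odd degree. Up to third order this leaves

$$
\beta_{ij}={\sum_k}'g_{ik}g_{kj}+c_1\,g_{ij}{\sum_k}'\big(g_{ik}^2+g_{jk}^2\big)+c_2{\sum_{k\neq l}}'g_{ik}g_{kl}g_{lj}+c_3\,g_{ij}^3 .\tag{5.2}
$$

The primes exclude $i$ and $j$, and the coefficients do not depend on $M$.

For $g_{ij}=g$ the theory is the $O(M)$ Gross-Neveu model. Its first two coefficients are scheme independent, and $\beta=(M-2)(g^2-g^3)+O(g^4)$ [20]. Therefore

$$
2c_1(M-2)+c_2(M-2)(M-3)+c_3=-(M-2)
$$

for all $M$, which gives $c_1=-\frac12$ and $c_2=c_3=0$.

The mass and the disorder are included by adding labels to (5.2).

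- The mass acts as an infinitesimal coupling to one extra copy, whose energy operator is never contracted. Linearizing (5.2) in this coupling gives the anomalous dimension of the mass, $\gamma=\sum_kg_{ik}+c_1\sum_kg_{ik}^2$.
- To this order, the field $h$ enters $\beta_{ij}$ and $\gamma$ through at most one contraction. At $\delta=0$ its propagator coincides with that of an Ising energy. It therefore contributes as one more value $k=0$ of the summation index, with $g_{i0}=y$. Corrections in $\delta$ either rescale $y$ or are of higher order.

The distribution of $h$ is not renormalized at $M=0$, and the slowly varying part of $yh$ acts as a mass. Thus $\mathrm dy/\mathrm d\ln L=y(\delta/2+\gamma)$ to all orders, as in [10, 11].

We now put $g_{ij}=2(w+\lambda)$ for two colors of the same replica, $g_{ij}=2w$ for different replicas, and $y^2=2z$. In the limit $n\to0$:

- a pair within one replica has $N-2$ further indices in that replica and $-N$ indices outside it;
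- a pair from two different replicas has $N-1$ further indices in each of them and $-2N$ indices outside both.

Inserting these numbers into (5.2), we obtain

$$
\begin{aligned}
\beta_\lambda&=\lambda\big[2(N-2)\lambda-4w+16w^2-4(2N-5)w\lambda-4(N-2)\lambda^2-2z\big],\\
\beta_w&=z(1-2w)-4w^2+8w^3+4(N-1)w\lambda\,(1-2w-\lambda),\\
\beta_z&=z(\delta+2\gamma),\\
\gamma&=2(N-1)\lambda-2w+2w^2-4(N-1)w\lambda-2(N-1)\lambda^2-z .
\end{aligned}\tag{5.3}
$$

At leading order these are the functions of [15], with $w=u+v$ and $z=\delta v$ in the notation of that paper.

The LR FP is located at

$$
\lambda^*=0,\qquad w^*=\frac\delta4-\frac{\delta^2}{16}+O(\delta^3),\qquad z^*=4w^{*2}+O(\delta^4).\tag{5.4}
$$

There $1/\nu=1+\gamma=a/2$, which saturates the bound of section 4.

Since $\beta_\lambda$ is proportional to $\lambda$, the stability matrix is block triangular. Its $(w,z)$ block has trace $-2\delta+\delta^2+O(\delta^3)$ and determinant $\delta^2-\delta^3/2+O(\delta^4)$. The corresponding eigenvalues are

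$$
\omega_\pm=-\delta+\frac{\delta^2}2\pm\frac{\mathrm i}{\sqrt2}\,\delta^{3/2}+O(\delta^{5/2}).\tag{5.5}
$$

They agree with the diagrammatic result for the Ising model, equation (51) of [12]. This is an independent check of our treatment of $h$. The remaining eigenvalue is

$$
\omega_\lambda=-4w^*+16w^{*2}-2z^*=-\delta+\tfrac34\delta^2+O(\delta^3),\tag{5.6}
$$

which is (2.5).

The absence of $N$ from these exponents persists to all orders. At $\lambda=0$ the action is symmetric under all permutations of the $M$ copies, so the FP and $\omega_\pm$ depend on $N$ only through $M\to0$. The perturbation $\lambda$ is a symmetric matrix with zero diagonal and equal row sums. It is thus the sum of a uniform part, which only shifts $w$, and a part with zero row sums. Matrices of the latter kind form a single irreducible representation of the permutation group. The linearized flow multiplies them by a number that depends only on $M$. This establishes (iii).

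The same representation describes the second moment of energy correlations in a single disordered model [21]. The stability of the Ising universality class for all $N\geqslant2$ is therefore decided by one exponent of the LR disordered Ising model, $X_2=2-\omega_\lambda$. The two-loop term weakens this stability. The truncated series (5.6) vanishes at $a=2/3$, but that value lies outside the controlled range of the expansion.

## 6. Conclusion

We have shown that Gaussian LR correlated disorder with $a<2$ eliminates the latent heat of the $N$-color Ashkin-Teller model, for all couplings and disorder strengths and in every dimension $d\geqslant2$. The free energy is smooth of order $2/a$, so the transition becomes arbitrarily smooth as $a\to0$. In the 2D ferromagnet the transition nevertheless survives at a finite temperature, with $\nu\geqslant2/a$. The two-loop flow confirms the Ising universality class near $a=2$ and gives the exponent that controls the approach to it. The proof of section 3 also covers ground states of quantum chains with $a\leqslant1$. It thus sharpens the rounding theorem of [22] for Gaussian disorder and addresses a question raised in [15].

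Our nonperturbative results on the exponents are one-sided. We have not proved that $\nu\leqslant2/a$, that $\xi$ is finite for all $t<t_{\rm c}$, or that the magnetization vanishes exactly at $t_{\rm c}$. The bound (3.10) is also weaker than the expected 2D value $\alpha=2-4/a$. Reaching that value by the present method would require an approximation of $f$ at scale $L$ with an error of order $L^{-2}$ instead of $L^{-1}$.

## Appendix

Let $\varphi(x)=\varphi_0(x/L)$, where $\varphi_0$ is a fixed smooth function of compact support. Repeated summation by parts gives, for any $q$ and for $k$ in the Brillouin zone,

$$
|\hat\varphi(k)|\leqslant C_qL^d(1+L|k|)^{-q}.\tag{A.1}
$$

Below, $\int_k=\int\mathrm d^dk/(2\pi)^d$.

***Cost of a uniform shift.*** We have $\kappa=\max_\zeta(\sum_x\zeta_x)^2/(\zeta^{\mathsf T}\mathcal G\zeta)$, where $\zeta$ is supported in $\Lambda$. Choose $\varphi=1$ on $\Lambda$. Then

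$$
\Big(\sum_x\zeta_x\Big)^2=\Big|\int_k\hat\zeta^*\hat\varphi\Big|^2\leqslant\int_k\bar g|\hat\zeta|^2\int_k\frac{|\hat\varphi|^2}{\bar g}.
$$

The first factor is $\zeta^{\mathsf T}\mathcal G\zeta$. By (2.2) and (A.1), the second is at most $v^{-1}\int_k|k|^{d-a}|\hat\varphi|^2\leqslant CL^a/v$. This proves (3.1).

***Decoupling of two squares.*** Let $d=2$. Let $Y$ and $Y'$ be linear combinations of the $h$'s with coefficients $\zeta$ and $\zeta'$, supported in $B_{3L}(x)$ and $B_{3L}(y)$ respectively. Choose $\varphi=1$ on the first square and $\varphi=0$ on the second, so that $\zeta=\varphi\,(\zeta+\zeta')$.

Put $A=|\hat\zeta+\hat\zeta'|$, $\Omega(k)=|k|^{a-2}$ and $\Phi(k)=L^2(1+L|k|)^{-5}$. By (A.1) and the Cauchy-Schwarz inequality, with convolutions taken on the torus,

$$
|\hat\zeta|^2\leqslant C(\Phi*A)^2\leqslant C\,(\Phi*\Omega^{-1})\,\big(\Phi*(\Omega A^2)\big).
$$

The inequality $|k-k'|\leqslant(|k|+L^{-1})(1+L|k'|)$ gives $\Phi*\Omega^{-1}\leqslant C(|k|+L^{-1})^{2-a}$. Hence

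$$
\int_k\Omega|\hat\zeta|^2\leqslant C\int_{k'}\Omega(k')A(k')^2\int_k\Big(1+\frac1{L|k|}\Big)^{2-a}\Phi(k-k').
$$

The inner integral is bounded uniformly in $L$ and $k'$. The region $|k|>1/L$ contributes at most $4\int_k\Phi$. The region $|k|<1/L$ contributes at most $CL^2\int_{|k|<1/L}(L|k|)^{a-2}$, which is bounded because $a>0$.

Since $v\Omega\leqslant\bar g\leqslant v'\Omega$, we conclude that $\overline{Y^2}\leqslant C_0\,\overline{(Y+Y')^2}$, with $C_0>1$ depending only on $a$ and $v'/v$. Minimizing over multiples of $Y'$ shows that the correlation coefficient of $Y$ and $Y'$ is at most $\rho=(1-1/C_0)^{1/2}<1$ in absolute value.

We now use Nelson's hypercontractive inequality [23]. If all linear correlations between two jointly Gaussian vectors are at most $\rho$, then any functions $Q$ and $Q'$ of the respective vectors satisfy

$$
\overline{|QQ'|}\leqslant\|Q\|_{1+\rho}\|Q'\|_{1+\rho}.
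$$

For $0\leqslant Q\leqslant1$ we have $\|Q\|_{1+\rho}\leqslant\overline Q^{\,1/(1+\rho)}$. This gives the estimate used in (4.3), with $\eta=(1-\rho)/(1+\rho)$.

***Optimality of (2.3) for general models.*** Let $1<a<2$ and $\bar g=v|k|^{a-d}$. Consider the ground state of the random field Ising model, for which $f(t)$ is the maximum, per site, of

$$
\sum_x(t+h_x)\sigma_x-\sum_{\langle x,y\rangle}|\sigma_x-\sigma_y| .
$$

The two uniform states give $f(t)\geqslant|t|$.

Write $h=h^<+\operatorname{div}E$, where $h^<$ contains the modes with $|k|<1/L$ and $E$ is the lattice gradient field generated by the remaining modes. The variances of $h^<$ and of $E_\mu$ are of order $vL^{-a}$ and $vL^{2-a}$. Summation by parts yields

$$
f(0)\leqslant\overline{|h^<|}+2\sum_\mu\overline{(|E_\mu|-1)_+}\,.
$$

For small $v$, choose $vL^{2-a}=c/\ln(1/v)$ with $c$ small. The second term is then negligible, and $f(0)\leqslant\tau/2$ with $\tau$ equal to $v^{1/(2-a)}$ up to a constant and a power of $\ln(1/v)$. Thus

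$$
f(\tau)+f(-\tau)-2f(0)\geqslant\tau .
$$

For this $\tau$, the right-hand side of (2.3) is also of order $\tau$, up to a power of the logarithm. Hence no bound of the form (2.3) with an exponent larger than $1/a$ can hold uniformly in $v$ for all finite-range models.
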